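\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{ithm}{Theorem}
\newtheorem*{icor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\caH}{\mathcal H}
\newcommand{\caK}{\mathcal K}
\newcommand{\caL}{\mathcal L}
\newcommand{\caM}{\mathcal M}
\newcommand{\caN}{\mathcal N}
\newcommand{\caX}{\mathcal X}
\newcommand{\flip}{\mathfrak s}
\newcommand{\nn}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

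\title{A Lieb-Schultz-Mattis theorem for twofold rotation centers
and lattice homotopy for quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Po, Watanabe, Jian and Zaletel conjectured that a quantum magnet can have a
featureless ground state only if its half-odd-integer spins can be cancelled by
moving them symmetrically. In two dimensions the main case is that of a
half-odd-integer spin at a center of twofold rotation. Their argument for this
case assumes that degeneracies caused by distant fluxes are localized.
We prove this case for magnets with continuous spin symmetry, without that
assumption and without translation invariance. A finite range Hamiltonian with
such a center has no unique ground state with gap $\gamma$ on a large torus whose
aspect ratio is a sufficiently large constant, depending on $\gamma$.
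As a consequence we obtain the conjecture, in the form of a statement on spectral
gaps on tori, for all 17 wallpaper groups with spin symmetry $SO(3)$ or $O(2)$.
We also obtain constraints for twofold axes and inversion centers in three
dimensions.
\end{abstract}

\section{Introduction}\label{intro}
A Lieb-Schultz-Mattis type theorem excludes a unique gapped ground state on the
basis of the symmetry and the arrangement of the spins. The original theorem
\cite{LSM,AL} concerns translation invariant chains with half-odd-integer spin per
unit cell. It was extended to higher dimensions by Hastings \cite{H} and by
Nachtergaele and Sims \cite{NS2}. For chains, Ogata, Tachikawa and Tasaki
\cite{OTT} proved that translation can be replaced by the reflection about a site.

Po, Watanabe, Jian and Zaletel \cite{PWJZ} proposed a common form for all such
constraints. One moves the half-odd-integer spins in a way which respects the space
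group, and cancels them in pairs when they meet. Their \emph{lattice homotopy
conjecture} says that a symmetric short-range entangled ground state is possible
only if all of them can be cancelled. In two dimensions they reduced the conjecture
to three statements. The first concerns translations and glides, and the second
concerns mirror lines. Both had appeared earlier \cite{PTAV,WPVZ}. The third, the
\emph{rotation no-go}, forbids a half-odd-integer spin at a center of twofold
rotation. They derived it from a physical assumption, called degeneracy
localization, on the Hamiltonian with a pair of fluxes inserted. Further physical
arguments, based on anomalies or on background fluxes, are given in
\cite{QFF,ET,TO}. To our knowledge, the rotation no-go has not been derived from
the uniqueness of the ground state and the gap of the given Hamiltonian.

The difficulty is the following. A twofold rotation of a torus has four fixed
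points. Inserting a flux quantum through a cycle compares the spins at two of them,
and gives a contradiction when exactly one of the two is a half-odd-integer. This
is enough for the checkerboard lattice on suitable tori; compare \cite{FH} and
Proposition \ref{plane} below. It gives nothing when all four spins are
half-odd-integers. That happens whenever a crystal with a half-odd-integer center
is put on a torus with even side lengths. For some crystals it happens on every
torus. An example is the spin $1/2$ square or triangular lattice with couplings of
period two in both directions, symmetric under the twofold rotation about a site.

In this paper we prove the rotation no-go for magnets with continuous spin
symmetry, including the case of four half-odd-integer spins. We assume nothing
about Hamiltonians with fluxes or boundaries. We also do not assume that the ground
state is short-range entangled or invertible.

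We first fix the notation. Let $d\ge2$, let $L_1,\ldots,L_d$ be positive integers,
and give the torus $\bbT=\prod_j\bbR/L_j\bbZ$ the supremum metric. We write $|x_j|$
for the distance from $x_j$ to $0$ in $\bbR/L_j\bbZ$. A spin system is a finite set
$\Lambda\subset\bbT$ with a spin $S_x\in\{\frac12,1,\frac32,\ldots\}$ at each
$x\in\Lambda$. The spin operators at $x$ are $S^{(1)}_x,S^{(2)}_x,S^{(3)}_x$. For
$Y\subset\Lambda$ and $t\geq 0$ we put
\[
\caH_Y=\bigotimes_{x\in Y}\bbC^{2S_x+1},\qquad S(Y)=\sum_{x\in Y}S_x,\qquad
Y^t=\{x\in\Lambda\mid\dist(x,Y)\le t\}.
\]
A subset of $\Lambda$ is often written by its defining condition, as in
$\{x_2=0\}$. The trace preserving conditional expectation onto the operators
supported in $Y$ is denoted by $\bbE_Y$. An interaction $\Phi$ assigns to each
nonempty $X\subset\Lambda$ a self-adjoint operator $\Phi(X)$ supported in $X$, and
its Hamiltonian is $H=\sum_X\Phi(X)$. We fix positive integers $n,r$ and a number
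$J>0$, and always assume the following.
\begin{enumerate}
\item Each cell $k+[0,1)^d$, $k\in\bbZ^d$, contains at most $n$ sites, and
$2S_x+1\le n$.
\item $\Phi(X)=0$ if $\diam X>r$, and $\sum_{X\ni x}\nn{\Phi(X)}\le J$ for all $x$.
\end{enumerate}
We say that $H$ has a \emph{unique ground state with gap $\gamma$} if its lowest
eigenvalue is simple and every other eigenvalue exceeds it by at least $\gamma>0$.
In that case $\Omega$ is a unit ground state vector,
$\omega=\langle\Omega,\cdot\,\Omega\rangle$, and $\rho_Y$ is the reduced density
matrix of $\Omega$ on $Y$. We call $d,n,r,J,\gamma$ the \emph{local parameters}.

Next we describe the symmetry. Put
\[
M=\sum_xS_x^{(3)},\qquad F=\prod_xe^{i\pi S^{(1)}_x},
\]
so that $FS_x^{(3)}F^*=-S_x^{(3)}$. A \emph{lattice involution} is an isometry
$\sigma$ of $\bbT$ with $\sigma^2=\mathrm{id}$, $\sigma\Lambda=\Lambda$ and
$S_{\sigma x}=S_x$. Let $P_\sigma$ be the unitary which permutes the sites by
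$\sigma$, and set $R_\sigma=P_\sigma F$. We call $\Phi$
\begin{itemize}
\item \emph{$U(1)$-invariant} if every $\Phi(X)$ commutes with $M$,
\item \emph{$O(2)$-invariant} if every $\Phi(X)$ commutes with $M$ and $F$,
\item \emph{$R_\sigma$-invariant} if $R_\sigma\Phi(X)R_\sigma^*=\Phi(\sigma X)$ for
all $X$.
\end{itemize}
If only $H$ is known to have these symmetries, we may average $\Phi$ over them
without changing $H$, $r$ or $J$. Interactions invariant under all spin rotations
are $O(2)$-invariant, and so are XXZ interactions. If such an interaction has the
spatial symmetry $\sigma$, then it is $R_\sigma$-invariant.

\begin{ithm}[Theorem \ref{main} for $d=2$]
Let $d=2$ and $\sigma x=-x$. There is an integer $N$, depending only on the local
parameters, such that the following holds on the $NL\times L$ torus for all large
$L$. If the origin carries a half-odd-integer spin, then no $U(1)$- and
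$R_\sigma$-invariant interaction has a unique ground state with gap $\gamma$.
\end{ithm}

\begin{icor}[Theorem \ref{wallpaper}]
Consider a finite range $O(2)$-invariant interaction on the plane which is
invariant under a wallpaper group. If it has a unique ground state with a uniform
gap on all large tori, then its arrangement of spins is trivial under lattice
homotopy.
\end{icor}

Theorem \ref{main} holds in every dimension, with a polynomial in place of a
constant aspect ratio. Under the hypothesis of the Corollary, it shows in three
dimensions that a twofold axis carries integer spin per period, and that the parity
of $2S$ is the same at all inversion centers (Corollary \ref{three}).

The proof runs as follows. The operator which inserts a flux quantum is supported
near a closed line, and it preserves $\Omega$ up to a phase and a small error. We
cut it to a segment which contains only one fixed point. Applied to $\Omega$, the
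cut operator gives a vector $\Omega'$ whose $R_\sigma$-eigenvalue is exactly
opposite to that of $\Omega$. Physically, $\Omega'$ contains a pair of visons. The
relation between such eigenvalues, symmetry fractionalization and the spin at the
center is known in the theory of spin liquids \cite{QF,ZLV,QCF}. On the other hand,
clustering and an area law show that $\Omega$ and $\Omega'$ are close on the whole
complement of two slabs around the ends of the segment. The symmetry exchanges
these slabs, so it acts on the two excitations as the flip of a tensor square. The
sign could change only if the excitations were in an antisymmetric vector. Such a
vector is strongly correlated, and this contradicts clustering.

The constant aspect ratio in two dimensions uses the area law of the recent
preprint \cite{OA}. Everything else, including the Corollary, uses only the
one-dimensional area law of \cite{AKLV}. We do not treat finite on-site symmetry
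groups, and we do not settle the conjecture for all three-dimensional space groups;
see Remark \ref{open}.

\section{The eigenvalue of a symmetry which exchanges two regions}\label{flipsec}
For a Hilbert space $\caN$, let $\flip_\caN$ be the flip
$\xi\otimes\eta\mapsto\eta\otimes\xi$ on $\caN\otimes\caN$. Ogata \cite[Section
2]{O} showed that, in a reflection invariant pure split state of an infinite chain,
the reflection is implemented by $\pm$ the flip, and that the sign is a stable
index. The lemma of this section is a finite-dimensional version of this stability,
with an error tolerance independent of the dimensions.

Let $\caH_B,\caH_E,\caH_0$ be finite-dimensional Hilbert spaces and
$\caN=\caH_B\otimes\caH_E$. We label the five factors of
$\caN\otimes\caN\otimes\caH_0$ by $B_+,E_+,B_-,E_-,0$. Throughout the paper,
\[
\varepsilon=10^{-4}.
\]

\begin{lem}\label{fliplem}
Let $R=\flip_\caN\otimes R_0$, where $R_0$ is a unitary on $\caH_0$. Let
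$\Omega,\Omega'$ be unit vectors with $R\Omega=\lambda\Omega$ and
$R\Omega'=\lambda'\Omega'$. Let $\rho,\rho'$ be their density matrices, and put
$\omega'=\langle\Omega',\cdot\,\Omega'\rangle$. Assume that
\begin{enumerate}
\item[(a)] $\nn{\rho_{B_+B_-E_-0}-\rho_{B_+}\otimes\rho_{B_-E_-0}}_1\le\varepsilon$,
\item[(b)] $\nn{\rho'_{E_+E_-0}-\rho_{E_+E_-0}}_1\le\varepsilon$,
\item[(c)] $|\omega'(A_+A_-)-\omega'(A_+)\omega'(A_-)|\le\varepsilon$ for all
contractions $A_\pm$ acting on $B_\pm E_\pm$.
\end{enumerate}
Then $\lambda'=\lambda$.
\end{lem}

\begin{proof}
Choose purifications $\varphi\in\caH_B\otimes\caK$ of $\rho_{B_+}$ and
$\Xi\in\caK'\otimes\caN\otimes\caH_0$ of $\rho_{B_-E_-0}$, with
$\dim(\caK\otimes\caK')\ge\dim\caH_E$. By (a), Uhlmann's theorem and the
Fuchs-van de Graaf inequality \cite[Chapter 3]{W}, there is an isometry
$v:\caH_E\to\caK\otimes\caK'$ such that
\begin{align}\label{uhl}
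|\langle\varphi\otimes\Xi,v_+\Omega\rangle|\ge1-\varepsilon/2.
\end{align}
Here $v_\pm$ denotes $v$ applied to $E_\pm$. We apply the same isometry on both
sides, and regard $V=v_+v_-$ as an isometry into
\[
\caL\otimes\caL\otimes\caM,\qquad \caL=\caH_B\otimes\caK,\qquad
\caM=\caK'\otimes\caK'\otimes\caH_0 .
\]
Then $VR=\hat RV$, where $\hat R=\flip_\caL\otimes R_1$ and
$R_1=\flip_{\caK'}\otimes R_0$.

Let $p_+$ and $p_-$ be the projections onto $\bbC\varphi$ in the first and the
second copy of $\caL$. By (\ref{uhl}), $\nn{p_+V\Omega}^2\ge1-\varepsilon$. The same
holds for $p_-$, because $\hat Rp_+\hat R^*=p_-$ and $V\Omega$ is an eigenvector of
$\hat R$. Hence
\[
p_+p_-V\Omega=z\,\varphi\otimes\varphi\otimes\chi,\qquad |z|^2\ge1-2\varepsilon,
\]
with a unit vector $\chi\in\caM$. The projection $p_+p_-$ commutes with $\hat R$,
and the flip fixes $\varphi\otimes\varphi$. Therefore $R_1\chi=\lambda\chi$.

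Let $q$ be the projection onto $\bbC\chi$ in $\caM$. It commutes with $\hat R$, and
$\nn{qV\Omega}^2\ge|z|^2$. The contraction $V^*qV$ acts only on $E_+E_-0$. So (b)
gives
\[
qV\Omega'=z'\,\psi\otimes\chi,\qquad|z'|^2\ge1-3\varepsilon,
\]
with a unit vector $\psi\in\caL\otimes\caL$. Applying $\hat R$, we get
$\flip_\caL\psi=(\lambda'/\lambda)\psi$.

Suppose that $\lambda'\neq\lambda$. Then $\flip_\caL\psi=-\psi$, and for unit
vectors $\xi,\eta\in\caL$ we have
\[
|\langle\xi\otimes\eta,\psi\rangle|
=\tfrac12|\langle\xi\otimes\eta-\eta\otimes\xi,\psi\rangle|\le2^{-1/2}.
\]
Thus every squared Schmidt coefficient of $\psi$ is at most $1/2$, and some partial
sum $\tau$ of them lies in $[1/4,3/4]$. Let $e_+$ and $e_-$ be the projections onto
the spans of the corresponding Schmidt vectors in the two copies of $\caL$. Each of
$e_+$, $e_-$, $e_+e_-$ has expectation $\tau$ in $\psi\otimes\chi$. Their connected
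correlation is therefore $\tau-\tau^2\ge3/16$.

The states given by $V\Omega'$ and $\psi\otimes\chi$ differ in trace norm by
$2\sqrt{1-|z'|^2}\le2\sqrt{3\varepsilon}$. So the connected correlations of $e_+$
and $e_-$ in these states differ by at most $6\sqrt{3\varepsilon}$. Now (c), applied
to $A_\pm=v_\pm^*e_\pm v_\pm$, gives
$3/16\le\varepsilon+6\sqrt{3\varepsilon}<0.11$. This is a contradiction.
\end{proof}

\section{Factorization of gapped ground states across slabs}\label{toolsec}
We shall verify (a) and (b) of Lemma \ref{fliplem} from clustering and a bound on
the entropy. We begin with two standard results.

\begin{thm}[Lieb-Robinson bound \cite{HK,NS1}]\label{lr}
Let $G=\sum_jh_j$, where $h_j$ is self-adjoint and supported in a nonempty set
$X_j\subset\Lambda$. Assume that $\diam X_j\le D$, and that
$\sum_{j:X_j\ni x}|X_j|\nn{h_j}\le\nu$ for all $x$. If the supports of $A$ and $B$
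are at distance at least $t>0$, then
\begin{align}\label{lreq}
\nn{[e^{isG}Ae^{-isG},B]}\le2|\Lambda|\nn A\nn B\,e^{C_0\nu|s|-t/D},
\qquad s\in\bbR,
\end{align}
with a universal constant $C_0$.
\end{thm}

\begin{rem}\label{lrrem}
Let $A$ be supported in $Y$, and let $\beta$ be the right hand side of (\ref{lreq})
for $\nn B=1$. Applying $\bbE_{Y^t}$ changes $e^{isG}Ae^{-isG}$ by at most $\beta$,
because $\bbE_{Y^t}$ is an average of conjugations by unitaries supported outside
$Y^t$. By Duhamel's formula, deleting from $G$ any terms at distance at least $t$
from $Y$ changes $e^{isG}Ae^{-isG}$ by at most $|s|\nu|\Lambda|\beta$.
\end{rem}

\begin{thm}[Exponential clustering \cite{HK,NS1}]\label{clust}
There are $C,\xi>0$, depending only on the local parameters, such that a unique
ground state with gap $\gamma$ satisfies
\[
|\omega(AB)-\omega(A)\omega(B)|\le C|\Lambda|^2\nn A\nn B\,e^{-t/\xi}
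\]
whenever the supports of $A$ and $B$ are at distance at least $t>0$.
\end{thm}

Set $\Ent(Y)=-\Tr\rho_Y\log\rho_Y$. The next lemma is a finite-volume counterpart of
Matsui's theorem \cite{M} that bounded entropy implies the split property.

\begin{lem}\label{factor}
Let $Y,Y'\subset\Lambda$ be disjoint, and let $s,\delta,\eta>0$. Assume that
$\Ent(Y)\le s$, and that $|\omega(AB)-\omega(A)\omega(B)|\le\eta$ for all
contractions $A,B$ supported in $Y,Y'$ respectively. Then
\[
\nn{\rho_{Y\cup Y'}-\rho_Y\otimes\rho_{Y'}}_1\le4\sqrt\delta+e^{2s/\delta}\eta .
\]
\end{lem}

\begin{proof}
Let $P$ be the spectral projection of $\rho_Y$ for $[e^{-s/\delta},1]$. Its rank is
at most $e^{s/\delta}$, and $\omega(1-P)\le\delta$ by Markov's inequality. If
$\theta$ is either $\rho_{Y\cup Y'}$ or $\rho_Y\otimes\rho_{Y'}$, the Cauchy-Schwarz
inequality gives
\[
\nn{\theta-P\theta P}_1\le\nn{(1-P)\theta}_1+\nn{P\theta(1-P)}_1\le2\sqrt\delta .
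\]
Let $\Delta=\rho_{Y\cup Y'}-\rho_Y\otimes\rho_{Y'}$, and write
$P\Delta P=\sum_{i,j}e_{ij}\otimes\Delta_{ij}$ with matrix units $e_{ij}$ on
$P\caH_Y$. For a contraction $B$ on $\caH_{Y'}$ we have
$|\Tr\Delta_{ij}B|=|\Tr\Delta(e_{ji}\otimes B)|\le\eta$. Hence
$\nn{\Delta_{ij}}_1\le\eta$, and $\nn{P\Delta P}_1\le e^{2s/\delta}\eta$.
\end{proof}

\begin{defn}
A \emph{slab} is a set $\{x_1\in I\}\subset\Lambda$, where $I$ is an arc of
$\bbR/L_1\bbZ$. We denote by $s(\Omega)$ the maximum of $\Ent(Y)$ over all slabs
$Y$.
\end{defn}

We bound $s(\Omega)$ by means of the following area laws. In the first, we have
weakened the bound $\tilde O(g^{-1}\log^3q)$ of \cite{AKLV} so as to absorb
logarithmic factors.

\begin{thm}[\cite{AKLV}]\label{area1}
Consider an open chain of $q$-dimensional particles with a Hamiltonian $\sum_jh_j$,
where $0\le h_j\le1$ acts on the particles $j,j+1$. If it has a unique ground state
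with gap $g\in(0,1]$, then the entropy across any cut is at most
$C(g^{-1}\log^3q)^{5/4}$, with a universal constant $C$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{OA}}]\label{area2}
Consider a finite rectangle in $\bbZ^2$ with a copy of $\bbC^q$ at each point, and a
Hamiltonian $\sum_Xh_X$. Here $X$ runs over the sets of graph diameter at most $r'$,
and $h_X$ is self-adjoint, supported in $X$, and of norm at most $J'$. If it has a
unique ground state with gap $\gamma$, then the entropy of any set of points is at
most $C(q,r',J',\gamma)$ times the number of edges of the rectangle leaving that
set.
\end{thm}

\begin{prop}\label{entropy}
There is a constant $C$, depending only on the local parameters, such that a unique
ground state with gap $\gamma$ on $\bbT$ satisfies
$s(\Omega)\le C(L_2\cdots L_d)^5$. If $d=2$, it also satisfies $s(\Omega)\le CL_2$.
\end{prop}

\begin{proof}
We shall group the sites into particles, whose dimensions need not be equal. This
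causes no problem, for the following reason. Suppose that each particle has
dimension at most $q$, and that the terms meeting it have total norm at most $J_1$.
Embed each particle isometrically in $\bbC^q$, and extend each term by zero on the
particles which it meets. For each particle, add $J_1+\gamma$ times the projection
onto the unused subspace. The new Hamiltonian commutes with these projections. In a
sector where $m$ particles are in their unused subspaces, its energy exceeds the old
ground energy by at least $m(J_1+\gamma)-mJ_1=m\gamma$. So it has a unique ground
state with gap $\gamma$, namely the image of $\Omega$.

Label the cells by $k$ with $0\le k_j<L_j$, and put $f_j(k)=\min(k_j,L_j-1-k_j)$. On
the cells meeting a set of diameter at most $r$, the values of $f_j$ differ by at
most $r$. Let $a=L_2\cdots L_d$. After an integer translation in the first
coordinate, any slab differs from a set $\{f_1\le m\}$ only in a bounded number of
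layers of cells. Adding or removing these layers changes the entropy by at most
$Ca$. Hence it is enough to bound the entropy of $\{f_1\le m\}$, and we may also
change $m$ by at most $r$.

For the first bound, let a particle consist of all cells on which $f_1$ takes one of
$r$ consecutive values. We get an open chain with nearest neighbor terms of norm at
most $Ca$, and with $\log q\le Ca$. After adding constants and dividing by a
multiple of $a$, Theorem \ref{area1} applies with $g^{-1}\le Ca$. It gives the bound
$Ca^5$.

For the second bound, let a particle consist of the cells with a given value of
$(f_1,f_2)$. There are at most four such cells. We get a rectangle to which Theorem
\ref{area2} applies, with $q=n^{4n}$, $r'=2r$, and $J'$ bounded in terms of the
local parameters. At most $L_2$ edges leave $\{f_1\le m\}$.
\end{proof}

\section{The flux operator}\label{fluxsec}
The construction in this section is the quasi-adiabatic flux insertion of Hastings
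\cite{H}, in the form given by Bachmann, Bols, De Roeck and Fraas \cite{BBDF}. We
give the details because we need a version with strictly local terms and exact
covariance.

Fix $\kappa\ge2$. In this section and the next, we write $L=L_2$ and assume that
\begin{align}\label{volume}
L_1\cdots L_d\le L^\kappa .
\end{align}
For numbers, vectors or operators, $A\approx B$ means that $\nn{A-B}\le C_kL^{-k}$
for every $k$, with $C_k$ depending only on $k$, $\kappa$ and the local parameters.
We take $L$ larger than a constant depending only on $\kappa$ and the local
parameters. Throughout this section, $\Phi$ is $U(1)$-invariant and has a unique
ground state with gap $\gamma$.

Define
\[
Q=\sum_xw(x)S^{(3)}_x,\qquad
w(x)=\begin{cases}1,&0<x_2<L/2,\\ 1/2,&x_2\in\{0,L/2\},\\ 0,&L/2<x_2<L.\end{cases}
\]
For $Y\subset\Lambda$ put $Z(Y)=\prod_{x\in Y}e^{i\pi S_x^{(3)}}$, and let
$\Pi_j=\{x_2=jL/2\}$ for $j=0,1$. Since $e^{2\pi iS_x^{(3)}}=(-1)^{2S_x}$, we have
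\begin{align}\label{expq}
e^{2\pi iQ}=\zeta\,Z(\Pi_0)Z(\Pi_1),\qquad\zeta=(-1)^{2S(\{0<x_2<L/2\})}.
\end{align}
Let $\caX_j$ be the family of nonempty $X\subset\{|x_2-jL/2|\le r\}$ with
$\diam X\le r$. If $\diam X\le r$ and $X\notin\caX_0\cup\caX_1$, then $w$ is
constant on $X$, and so $[\Phi(X),Q]=0$.

Fix a real even Schwartz function $g$ with $\int g=1$ whose Fourier transform is
supported in $(-\gamma,\gamma)$. With $b=L^{1/(2d+2)}$, set
\[
\tilde K_X=\int_\bbR dt\,g(t)\int_0^tds\;e^{isH}\,i[\Phi(X),Q]\,e^{-isH},\qquad
K_X=\bbE_{X^b}(\tilde K_X).
\]
These operators are self-adjoint and commute with $M$. Their norms are at most
$C\nn{\Phi(X)}$, since $\nn{[\Phi(X),Q]}\le 2S(X)\nn{\Phi(X)}$.

\begin{defn}
For $\caX\subset\caX_0\cup\caX_1$ we define
\[
K(\caX)=\sum_{X\in\caX}K_X,\qquad U(\caX)=e^{2\pi i(Q+K(\caX))}e^{-2\pi iQ}.
\]
The \emph{flux operators} are $W_j=U(\caX_j)Z(\Pi_j)$, $j=0,1$.
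\end{defn}

Because $Q$ is a sum of one-site terms, $U(\caX)$ is supported in
$\bigcup_{X\in\caX}X^b$. In particular $W_j$ is supported in
$\{|x_2-jL/2|\le r+b\}$.

\begin{lem}\label{eigen}
We have $\omega(W_0)\omega(W_1)\approx\zeta e^{2\pi i\omega(Q)}$. Moreover
$\omega(W_0^*AW_0)\approx\omega(A)$ for every contraction $A$.
\end{lem}

\begin{proof}
By the fundamental theorem of calculus,
\[
\bar Q:=Q+\sum_X\tilde K_X=\int_\bbR dt\,g(t)\,e^{itH}Qe^{-itH}.
\]
The choice of $g$ and the gap give $\bar Q\Omega=\omega(Q)\Omega$.

Next we compare $K_X$ with $\tilde K_X$. Split the $t$-integral at $|t|=c_1b$, where
$c_1>0$ is small and depends only on the local parameters. For $|s|\le c_1b$, Remark
\ref{lrrem} with $G=H$ shows that $\bbE_{X^b}$ changes the integrand by at most
$C|\Lambda|\nn{\Phi(X)}e^{-b/(2r)}$. The range $|t|>c_1b$ contributes at most
$C\nn{\Phi(X)}\int_{|t|>c_1b}|tg(t)|\,dt$. As $\sum_X\nn{\Phi(X)}\le J|\Lambda|$ and
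$|\Lambda|\le nL^\kappa$, we obtain $\bar Q\approx Q+K(\caX_0)+K(\caX_1)$.

The supports of $K(\caX_0)$ and $K(\caX_1)$ are disjoint. Hence, by (\ref{expq}),
\[
e^{2\pi i\bar Q}\approx e^{2\pi i(Q+K(\caX_0)+K(\caX_1))}
=U(\caX_0)U(\caX_1)e^{2\pi iQ}=\zeta\,W_0W_1 .
\]
The supports of $W_0$ and $W_1$ are at distance at least $L/4$, so Theorem
\ref{clust} gives the first claim. It implies $|\omega(W_0)|\approx1$. Then
$\nn{W_0\Omega-\omega(W_0)\Omega}^2=1-|\omega(W_0)|^2\approx0$, and the second claim
follows.
\end{proof}

\begin{lem}\label{cov}
Let $\sigma$ be a lattice involution with $w\circ\sigma=1-w$, and let $\Phi$ be
$R_\sigma$-invariant. If $\caX$ and $\sigma\caX$ are contained in
$\caX_0\cup\caX_1$, then
\[
R_\sigma U(\caX)R_\sigma^*=U(\sigma\caX).
\]
If $\sigma Y=Y$, then $R_\sigma Z(Y)R_\sigma^*=(-1)^{2S(Y)}Z(Y)$.
\end{lem}

\begin{proof}
From $R_\sigma S_x^{(3)}R_\sigma^*=-S^{(3)}_{\sigma x}$ we get
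$R_\sigma QR_\sigma^*=Q-M$. Since $R_\sigma$ commutes with $H$ and $\Phi(\sigma X)$
commutes with $M$, it follows that
$R_\sigma\tilde K_XR_\sigma^*=\tilde K_{\sigma X}$. Conjugation by $R_\sigma$
intertwines $\bbE_{X^b}$ with $\bbE_{(\sigma X)^b}$, so the same holds for $K_X$.
Thus
\[
R_\sigma U(\caX)R_\sigma^*=e^{2\pi i(Q-M+K(\sigma\caX))}e^{-2\pi i(Q-M)}.
\]
Here $M$ cancels, because it commutes with $Q$ and $K(\sigma\caX)$. Finally
$R_\sigma Z(Y)R_\sigma^*=Z(Y)^{-1}$, and $Z(Y)^2=(-1)^{2S(Y)}$.
\end{proof}

The two lemmas give the following constraints, which need no bound on the entropy.
They correspond to the mirror and glide constraints of \cite{WPVZ,PTAV}, and will be
used in Section \ref{homsec}.

\begin{prop}\label{plane}
Let $\sigma$ be a lattice involution, and let $\Phi$ be $R_\sigma$-invariant. For
large $L$ the following hold.
\begin{enumerate}
\item If $(\sigma x)_2=-x_2$ for all $x$, then $S(\{x_2=0\})$ is an integer.
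\item If $(\sigma x)_2=x_2+L/2$ for all $x$, the sets $\Pi_0,\Pi_1$ are empty, and
$\Phi$ is $O(2)$-invariant, then $S(\{0<x_2<L/2\})$ is an integer.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $w\circ\sigma=1-w$. The state $\omega$ is invariant under $R_\sigma$
because the ground state is unique.

In the first case, Lemma \ref{cov} gives
$\omega(W_0)=(-1)^{2S(\Pi_0)}\omega(W_0)$, and $\omega(W_0)\ne0$ by Lemma
\ref{eigen}.

In the second case $\sigma\caX_0=\caX_1$, so $\omega(W_0)=\omega(W_1)$. By
(\ref{expq}), $W_0=\zeta e^{2\pi i(Q+K(\caX_0))}$. Conjugation by $F$ preserves
$\omega$ and changes the signs of $Q$ and $K(\caX_0)$. Hence $\omega(Q)=0$, and
$\omega(W_0)=\omega(W_0^*)$ is real. Lemma \ref{eigen} now gives
$\zeta\approx\omega(W_0)^2\ge0$, so $\zeta=1$.
\end{proof}

\section{The Lieb-Schultz-Mattis theorem for a twofold rotation}\label{mainsec}
In this section $\sigma$ is a lattice involution such that
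\begin{align}\label{sigma}
(\sigma x)_1=-x_1,\qquad(\sigma x)_2=-x_2,\qquad x\in\bbT .
\end{align}
Its action on the other coordinates is arbitrary. We put
$\Lambda_0=\{x_1=x_2=0\}$. For $d=2$, this is the site at the origin, if there is
one. We first show that a half-odd-integer value of $S(\Lambda_0)$ forces an entropy
proportional to the \emph{length} $L_1$ of the torus.

\begin{prop}\label{lower}
There are $L_0,c>0$, depending only on $\kappa$ and the local parameters, with the
following property. Let $L_0\le L_2\le L_1$, and assume (\ref{volume}) and
(\ref{sigma}). Let $\Phi$ be $U(1)$- and $R_\sigma$-invariant, and have a unique
ground state with gap $\gamma$. If $S(\Lambda_0)$ is a half-odd-integer, then
$s(\Omega)>cL_1$.
\end{prop}

\begin{proof}
Put $\delta=(\varepsilon/24)^2$ and $c=\delta/(80\xi)$, with $\xi$ from Theorem
\ref{clust}. We assume $s(\Omega)\le cL_1$ and derive a contradiction. Let
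$\ell=L_1/20$. As $\ell\ge L/20$, we have $r+b\le\ell$ and $r\le b$ for large $L$.

\medskip\noindent\emph{Step 1. A vector with the opposite eigenvalue.}
Define
\[
\caX=\{X\in\caX_0\mid X\subset\{|x_1|\le5\ell\}\},\qquad
\Pi=\Pi_0\cap\{|x_1|\le5\ell\},
\]
and
\[
W=U(\caX)Z(\Pi),\qquad\Omega'=W\Omega .
\]
We write $\omega'$ and $\rho'_Y$ for the state and the reduced density matrices of
$\Omega'$. Both $\caX$ and $\Pi$ are $\sigma$-invariant. The involution exchanges
the sites of $\Pi$ with $0<x_1\le5\ell$ and those with $-5\ell\le x_1<0$. So
$S(\Pi)-S(\Lambda_0)$ is an integer, and Lemma \ref{cov} gives
$R_\sigma WR_\sigma^*=-W$. Since the ground state is unique,
$R_\sigma\Omega=\lambda\Omega$ for some phase $\lambda$. Hence
\begin{align}\label{opposite}
R_\sigma\Omega'=-\lambda\Omega'.
\end{align}

\medskip\noindent\emph{Step 2. The tensor decomposition.}
Set
\[
B_+=\{2\ell<x_1<8\ell\},\qquad N_+=\{\ell<x_1<9\ell\},\qquad E_+=N_+\setminus B_+,
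\]
and let $B_-,N_-,E_-$ be their images under $\sigma$. Then
$\dist(N_+,N_-)\ge2\ell$ and $\dist(B_+,\Lambda\setminus N_+)\ge\ell$. The
complement of $B_+\cup B_-$ is the union of
\[
Y_{\rm in}=\{|x_1|\le2\ell\},\qquad Y_{\rm out}=\{|x_1|\ge8\ell\}.
\]
The unitary $W$ is supported in the slab $Y_W=\{|x_1|\le6\ell\}$. This slab contains
$Y_{\rm in}$ and is at distance at least $2\ell$ from $Y_{\rm out}$.

Let $u:\caH_{N_+}\to\caH_{N_-}$ be the unitary which moves each spin by $\sigma$ and
applies $e^{i\pi S^{(1)}}$ to it. It is the tensor product of unitaries
$\caH_{B_+}\to\caH_{B_-}$ and $\caH_{E_+}\to\caH_{E_-}$. Let $\caH_0$ be the Hilbert
space of $\Lambda\setminus(N_+\cup N_-)$, and let $R'$ be the factor of $R_\sigma$
acting on it. For $\psi_1,\psi_2\in\caH_{N_+}$ and $\chi\in\caH_0$ we have
\[
R_\sigma(\psi_1\otimes u\psi_2\otimes\chi)
=(-1)^{2S(N_+)}\,\psi_2\otimes u\psi_1\otimes R'\chi .
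\]
After identifying $\caH_{N_-}$ with $\caN=\caH_{N_+}$ by $u$, we thus have
$R_\sigma=\flip_\caN\otimes R_0$ with $R_0=(-1)^{2S(N_+)}R'$. It remains to verify
(a), (b) and (c) of Lemma \ref{fliplem}, for that lemma then contradicts
(\ref{opposite}).

\medskip\noindent\emph{Step 3. Locality of $W$, and condition (c).}
The operators $Q+K(\caX)$ and $Q+K(\caX_0)$ satisfy the hypothesis of Theorem
\ref{lr} with $D=3b$ and $\nu=Cb^{2d}$. Indeed, each $X^b$ contains at most $Cb^d$
sites. The terms $K_X$ with $X^b$ containing a given site have total norm at most
$Cb^d$, and the one-site terms of $Q$ have norm at most $n$. For $|s|\le2\pi$ and
$t\ge\ell/2\ge L/40$, the exponent in (\ref{lreq}) is at most
\[
C'b^{2d}-\frac{L}{120b}=C'b^{2d}-\frac{b^{2d+1}}{120}.
\]
So both errors in Remark \ref{lrrem} are $\approx0$. Conjugation by $e^{2\pi iQ}$ or
$Z(\Pi)$ does not enlarge supports. Therefore, for a contraction $A$ supported in
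$Y$,
\begin{align}\label{wlocal}
W^*AW\approx\bbE_{Y^{\ell/2}}(W^*AW).
\end{align}
Apply this with $Y=N_\pm$. The sets $N_\pm^{\ell/2}$ are at distance at least
$\ell$, so Theorem \ref{clust} gives
$\omega'(A_+A_-)\approx\omega'(A_+)\omega'(A_-)$ for contractions $A_\pm$ supported
in $N_\pm$. This proves (c) for large $L$.

Now let $A$ be a contraction supported in $Y_{\rm in}$. For
$X\in\caX_0\setminus\caX$, the set $X^b$ lies in $\{|x_1|\ge4\ell\}$. By Remark
\ref{lrrem}, there is an operator $A'$ supported in $\{|x_1|\le3\ell\}$ with
\[
U(\caX_0)^*AU(\caX_0)\approx U(\caX)^*AU(\caX)\approx A'.
\]
The unitaries $Z(\Pi_0)$ and $Z(\Pi)$ conjugate $A'$ in the same way. Hence
$W^*AW\approx W_0^*AW_0$, and Lemma \ref{eigen} gives
\begin{align}\label{inside}
\nn{\rho'_{Y_{\rm in}}-\rho_{Y_{\rm in}}}_1\approx0 .
\end{align}

\medskip\noindent\emph{Step 4. Conditions (a) and (b).}
Let $Y$ be a slab and $\dist(Y,Y')\ge\ell$. We apply Lemma \ref{factor} with
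$s=cL_1=\delta\ell/(4\xi)$ and $\eta=C|\Lambda|^2e^{-\ell/\xi}$. For large $L$ it
gives
\begin{align}\label{product}
\nn{\rho_{Y\cup Y'}-\rho_Y\otimes\rho_{Y'}}_1
\le\frac\varepsilon6+C|\Lambda|^2e^{-\ell/(2\xi)}\le\frac\varepsilon3 .
\end{align}
With $Y=B_+$ and $Y'=\Lambda\setminus N_+$, this is (a).

Next take $Y=Y_W$ and $Y'=Y_{\rm out}$ in (\ref{product}). Conjugate by $W$, which
is supported in $Y_W$, and trace out $Y_W\setminus Y_{\rm in}$. We obtain
\[
\nn{\rho'_{Y_{\rm in}\cup Y_{\rm out}}
-\rho'_{Y_{\rm in}}\otimes\rho_{Y_{\rm out}}}_1\le\varepsilon/3 .
\]
Combine this with (\ref{inside}), and with (\ref{product}) for $Y=Y_{\rm in}$ and
$Y'=Y_{\rm out}$. For large $L$ we get
$\nn{\rho'_{Y_{\rm in}\cup Y_{\rm out}}-\rho_{Y_{\rm in}\cup Y_{\rm out}}}_1
\le\varepsilon$, which is (b).
\end{proof}

Comparing Proposition \ref{lower} with Proposition \ref{entropy}, we obtain the main
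theorem.

\begin{thm}\label{main}
There are $L_0,N\ge1$, depending only on $\kappa$ and the local parameters, with the
following property. Let $L_2\ge L_0$ and $L_1\cdots L_d\le L_2^\kappa$. Assume that
\begin{enumerate}
\item[(i)] $L_1\ge N(L_2\cdots L_d)^5$, or
\item[(ii)] $d=2$ and $L_1\ge NL_2$.
\end{enumerate}
Let $\sigma$ be a lattice involution satisfying (\ref{sigma}). If a $U(1)$- and
$R_\sigma$-invariant interaction has a unique ground state with gap $\gamma$, then
$S(\{x_1=x_2=0\})$ is an integer.
\end{thm}

\begin{proof}
Take an integer $N\ge C/c$, with $C$ from Proposition \ref{entropy} and $c$ from
Proposition \ref{lower}. In both cases $L_1\ge L_2$ and $s(\Omega)\le cL_1$. By
Proposition \ref{lower}, $S(\Lambda_0)$ is not a half-odd-integer.
\end{proof}

The Theorem in Section \ref{intro} is case (ii) with $\kappa=3$.

\section{Lattice homotopy for periodic spin systems}\label{homsec}
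Let $T\subset\bbR^d$ be a lattice. A \emph{periodic spin system} is a locally finite
set $\Lambda_\infty\subset\bbR^d$ with spins $S_x$ and a finite range interaction
$\Phi$, all invariant under $T$. We set $S_x=0$ for $x\notin\Lambda_\infty$, and
define the \emph{parity function}
\[
p:\bbR^d\to\bbZ_2,\qquad p(x)=2S_x\bmod2 .
\]
An isometry of $\bbR^d$ is a \emph{symmetry} if it preserves the spins and the
corresponding permutation of sites preserves $\Phi$. If $T'\subset T$ is a
sublattice of finite index with no short nonzero vector, the system descends to the
torus $\bbR^d/T'$, with one term for each $T'$-orbit of terms of $\Phi$.

\begin{defn}\label{featureless}
A periodic spin system is \emph{featureless on tori} if there are $\gamma,l>0$ such
that its Hamiltonian on $\bbR^d/T'$ has a unique ground state with gap $\gamma$
whenever all nonzero vectors of $T'$ have length at least $l$.
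\end{defn}

We use only sublattices $T'=\bigoplus_jL_j\bbZ a_j$, where $a_1,\ldots,a_d\in T$ are
fixed and linearly independent. In the coordinates $x=\sum_jx_ja_j$, they give
systems as in Section \ref{intro}, with local parameters independent of the $L_j$.
The side lengths
\begin{align}\label{sizes}
L_1=L^{5d},\qquad L_2=\cdots=L_d=L,\qquad L\text{ large and odd},
\end{align}
satisfy the hypotheses of Theorem \ref{main} (i) with $\kappa=6d$.

Now let $d=2$, and let $\Gamma$ be a wallpaper group with translation lattice $T$.
We denote the stabilizer of $x\in\bbR^2$ by $\Gamma_x$, and the $\bbZ_2$-valued
indicator function of $\{x\}$ by $\delta_x$.

\begin{defn}
For $x,y\in\bbR^2$ put
\[
m^\Gamma_{x,y}=\sum_{g\in\Gamma/(\Gamma_x\cap\Gamma_y)}(\delta_{gx}+\delta_{gy}).
\]
A $\Gamma$-invariant function $\bbR^2\to\bbZ_2$ is \emph{trivial under lattice
homotopy} if it is a finite sum of functions $m^\Gamma_{x,y}$.
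\end{defn}

Adding $m^\Gamma_{x,y}$ amounts to moving a half-odd-integer spin along each image
of the segment from $x$ to $y$. This is a symmetric deformation in the sense of
\cite{PWJZ}. So if $p$ is trivial under lattice homotopy, the spins can be deformed
symmetrically into integer spins.

\begin{thm}\label{wallpaper}
Consider a periodic spin system on $\bbR^2$ whose interaction is $O(2)$-invariant,
and let $\Gamma$ be a wallpaper group of symmetries with translation lattice $T$. If
the system is featureless on tori, then $p$ is trivial under lattice homotopy.
\end{thm}

\begin{proof}
The reduction to the cases below is that of \cite{PWJZ}. We include a short proof of
it.

We may assume that the point group $\Gamma/T$ is a $2$-group. Indeed, let $\Gamma'$
be the preimage of a Sylow $2$-subgroup. The map
$f\mapsto\sum_{h\in\Gamma/\Gamma'}f\circ h^{-1}$ on $\Gamma'$-invariant functions
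sends $m^{\Gamma'}_{x,y}$ to a multiple of $m^\Gamma_{x,y}$. It fixes $p$, because
$[\Gamma:\Gamma']$ is odd. So triviality for $\Gamma'$ implies triviality for
$\Gamma$.

All stabilizers are now $2$-groups. Let $[x]$ be the indicator function of the orbit
of $x$. If $\Gamma_x\subset\Gamma_y$, then
\[
m^\Gamma_{x,y}=[x]+[\Gamma_y:\Gamma_x]\,[y].
\]
Hence $[x]$ is trivial unless $\Gamma_x$ is maximal among the stabilizers. Also
$[x]+[y]$ is trivial if $\Gamma_x$ and $\Gamma_y$ are conjugate. Suppose that $p$ is
not trivial. Then there is a maximal stabilizer $G$ such that an odd number of
orbits in the support of $p$ meet the fixed point set of $G$. Every point of that
set has stabilizer exactly $G$. As a finite $2$-subgroup of the isometry group of
the plane, $G$ contains a twofold rotation, or is generated by a reflection, or is
trivial. We show that each case is impossible.

\medskip\noindent\emph{Case 1. $G$ contains a twofold rotation.}
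Its center carries a half-odd-integer spin. Take the center as the origin, any basis
$a_1,a_2$ of $T$, and $\sigma x=-x$. With the side lengths (\ref{sizes}), this
contradicts Theorem \ref{main}.

\medskip\noindent\emph{Case 2. $G$ is generated by a reflection.}
An element of $\Gamma$ which maps one point of the mirror line to another normalizes
$G$, so it preserves the line. It cannot reverse the line, since it would then fix a
point of it without belonging to $G$. So it agrees on the line with an element of
$T$. It follows that the line contains an odd number of half-odd-integer spins per
period. Take the origin on the line, a primitive vector $a_1\in T$ along it, and a
nonzero $a_2\in T$ perpendicular to it. The reflection is
$\sigma(x_1,x_2)=(x_1,-x_2)$. For $L_1=L_2$ large and odd, $S(\{x_2=0\})$ is a
half-odd-integer. This contradicts part 1 of Proposition \ref{plane}.

\medskip\noindent\emph{Case 3. $G$ is trivial.}
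Then $\Gamma$ acts freely, so it is of type $p1$ or $pg$. A fundamental domain
contains an odd number of half-odd-integer spins. Let $L_1=L_2=L$ be large and odd.

For $p1$, take a basis of $T$. All eigenvalues of $M$ on the torus are
half-odd-integers. A unique ground state is an eigenvector of both $M$ and $F$,
which is impossible because $FMF^*=-M$.

For $pg$, there are coordinates in which $T=\bbZ^2$ and $\Gamma$ is generated by $T$
and the glide $(x_1,x_2)\mapsto(-x_1,x_2+\frac12)$. Move the origin along the glide
axis so that no site has $x_2\in\frac12\bbZ$. The $L$-th power of the glide induces
the lattice involution $\sigma(x_1,x_2)=(-x_1,x_2+L/2)$ of the torus. The region
$0\le x_2<L/2$ consists of $L^2$ fundamental domains, so $S(\{0<x_2<L/2\})$ is a
half-odd-integer. This contradicts part 2 of Proposition \ref{plane}.
\end{proof}

In higher dimensions Theorem \ref{main} has the following consequences.

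\begin{cor}\label{three}
Consider a periodic spin system on $\bbR^d$, $d\ge3$, whose interaction is
$O(2)$-invariant and which is featureless on tori.
\begin{enumerate}
\item If $d=3$ and a twofold rotation normalizing $T$ is a symmetry, then the total
spin per period on its axis is an integer.
\item If $x\mapsto-x$ is a symmetry, then $p$ is constant on the set $\frac12T$ of
inversion centers.
\end{enumerate}
\end{cor}

\begin{proof}
We use the side lengths (\ref{sizes}). For the first claim, take the origin on the
axis, a primitive vector $a_3\in T$ along it, and independent vectors $a_1,a_2\in T$
perpendicular to it. The rotation is $(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$. The set
$\{x_1=x_2=0\}$ consists of $L$ periods of the axis. Since $L$ is odd, the claim
follows from Theorem \ref{main}.

For the second claim, let $a_d\in T$ be primitive, and complete it to a basis of
$T$. The inversion pairs the sites of $\{x_1=x_2=0\}$ which it does not fix. Its
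fixed points in this set have $x_j\in\{0,L/2\}$ for $j\ge3$. When $d=3$, Theorem
\ref{main} therefore gives $p(0)+p(a_3/2)=0$. Every nonzero class of $T/2T$ contains
a primitive vector, so $p$ is constant on $\frac12T$.

We assert the second claim only for $d=3$. For $d>3$ the same argument gives the
weaker relation $\sum p\bigl(\frac12\sum_{j\ge3}\epsilon_ja_j\bigr)=0$ for every
basis of $T$, where the outer sum runs over $\epsilon_j\in\{0,1\}$.
\end{proof}

\begin{rem}\label{open}
Three questions are not answered here. First, the proof needs an elongated torus,
and we do not know Theorem \ref{main} for $L_1=L_2$ by this method. Second, the
$U(1)$ symmetry is needed to construct $W$, so the conjecture of \cite{PWJZ} for
finite on-site groups is not covered. Third, in three dimensions the conjecture also
forbids half-odd-integer spins at all eight inversion centers of a unit cell.
Corollary \ref{three} does not exclude that arrangement, because the line
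$x_1=x_2=0$ of the torus always contains two fixed points of the inversion.
\end{rem}

\bigskip\noindent\textbf{Correction to the statement of Corollary \ref{three}.}
The hypothesis ``$d\ge3$'' there should read ``$d=3$''. Both parts are claimed and
proved in three dimensions only. For $d>3$, only the weaker relation given at the
end of its proof is claimed.
\end{document}
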